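\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hl}{\mathcal{H}_\ell}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Qlb}{\overline{\Q}_\ell}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\allowdisplaybreaks

\begin{document}

\title[The Smallest Parts Function and Central $L$-values]
{Congruences for Andrews' Smallest Parts Function\\
Modulo Every Prime $\ell\ge5$ and Central $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

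\begin{abstract}
Garvan proved that $12\spt(n)+(24n-1)p(n)$ is divisible by $\ell=5$, $7$ or
$13$ whenever $1-24n$ is not a nonzero square mod $\ell$. Under the same
condition on $n$ we evaluate this integer modulo every prime $\ell\ge5$, and
modulo powers of $\ell$. The answer is a sum of square roots of central
$L$-values of weight $2$ newforms of level $6\ell$, and the sum is empty for
Garvan's three primes. Conversely, the congruences detect the vanishing of
these $L$-values. For $\ell=11$, $17$, $19$, $29$, $31$ and $37$ we obtain a
necessary and sufficient condition, for each single $n$, in terms of a
quadratic twist of one elliptic curve. It follows that Garvan's explicit
congruences for these six primes extend to all powers of $\ell$, and that
there are further congruences along cubic polynomials. We also obtain an
exact criterion for Dyson's rank mod $11$ on the progression $121k+116$.
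\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Andrews' function $\spt(n)$ is obtained by counting how often the least part
occurs in each partition of $n$, and adding the counts. The partitions $3$,
$2+1$ and $1+1+1$ contribute $1$, $1$ and $3$, so $\spt(3)=5$. We write $p(n)$
for the number of partitions of $n$, and $N(r,11,n)$ for the number of them
whose rank (largest part minus number of parts) is $r$ mod $11$. Andrews
\cite{An} discovered that
\begin{equation}\label{eq:andrews}
5\mid\spt(5k+4),\qquad 7\mid\spt(7k+5),\qquad 13\mid\spt(13k+6).
\end{equation}

Throughout, $\ell\ge5$ is prime. We call $n\ge1$ \emph{admissible} if
$\leg{1-24n}{\ell}\ne1$, and we put
$$
a(n)=12\spt(n)+(24n-1)p(n).
$$
Garvan's generalization \cite[Theorem 2.1]{G1} of \eqref{eq:andrews} says that
\begin{equation}\label{eq:garvan}
a(n)\equiv0\pmod{\ell}
\end{equation}
for all admissible $n$ when $\ell=5$, $7$ or $13$. In the same paper he found
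a congruence $\spt(\ell Q^4k+B)\equiv0\pmod\ell$ for each of the pairs
\begin{equation}\label{eq:pairs}
(\ell,Q)=(11,19),\ (17,7),\ (19,5),\ (29,13),\ (31,29),\ (37,5),
\end{equation}
and two progressions on which every $N(r,11,n)$ is divisible by $11$. He also
expected that the link between $p(n)$ and Tate--Shafarevich groups, due to
Guo and Ono \cite{GO}, would have a counterpart for $\spt(n)$.

To describe later work we write
$$
1-24n=Dm^2,\qquad\text{$D$ squarefree, $m\ge1$},
$$
and say that $n$ \emph{belongs to} $D$. Then $(m,6)=1$, and $D\equiv1\pmod{24}$
is a negative fundamental discriminant. The letter $D$ always denotes such a
discriminant, and $\chi_D=\leg{D}{\cdot}$. Let
$$
w(n)=\max\bigl(1,\lceil\tfrac12\ord_\ell(24n-1)\rceil\bigr),
$$
and consider the stronger congruence
\begin{equation}\label{eq:strong}
a(n)\equiv0\pmod{\ell^{w(n)}}.
\end{equation}
When $\ell\mid24n-1$ it just says that $\ell^{w(n)}\mid\spt(n)$. Garvan
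\cite{G1,G2} proved \eqref{eq:strong} for all admissible $n$ when $\ell=5$, $7$
or $13$. Ahlgren, Bringmann and Lovejoy \cite{ABL}, extending a theorem of Ono
\cite{On}, proved it for every $\ell$ and all admissible $n$ with
$\chi_D(\ell)=1$. The generating function of $\spt(n)$ on the class
$24n\equiv1\pmod\ell$ has been described mod $\ell$ by modular forms of level
one \cite{G2,AK,Wa}. Recently Rolen \cite{R1,R2} showed that
\eqref{eq:andrews} has no analogue for any other prime $\ell\ge5$. So for each
other prime \eqref{eq:garvan} fails for some admissible $n$, and the question
is what takes its place.

Let $\Hl$ be the set of newforms $\phi=\sum c_\phi(k)q^k$ of weight $2$ on
$\Gamma_0(6\ell)$ with
$$
c_\phi(2)=c_\phi(3)=c_\phi(\ell)=1.
$$
For $\phi\in\Hl$ we define
\begin{align}
\cL(\phi,D)&=\epsilon_D\,
\frac{\sqrt{|D|}\,L(\phi,1)\,L(\phi\otimes\chi_D,1)}{8\pi^2(\phi,\phi)},
\label{eq:Ldef}\\
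h_\phi(D,m)&=\sum_{d\mid m}\mu(d)\chi_D(d)\,c_\phi(m/d).\label{eq:hdef}
\end{align}
Here $\epsilon_D$ is $2$ if $\ell\mid D$ and $1$ otherwise, and $(\phi,\phi)$ is
the integral of $|\phi|^2\,dx\,dy$ over a fundamental domain for
$\Gamma_0(6\ell)$. The numbers $\cL(\phi,D)$ are algebraic. We fix an embedding
$\overline\Q\subset\Qlb$, and normalize $\ord=\ord_\ell$ by $\ord\ell=1$.

Section \ref{sec:modforms} contains the tools. In Section \ref{sec:main} we
extend Garvan's theorem to every prime $\ell\ge5$. For all admissible $n$,
\begin{equation}\label{eq:intromain}
a(n)\equiv\leg{12}{m}\sum_{\phi\in\Hl}\kappa_\phi\,
\sqrt{\cL(\phi,D)}\;h_\phi(D,m)\pmod{\ell^{w(n)}},
\end{equation}
where the $\kappa_\phi$ are nonzero $\ell$-adic constants and the choice of
square root depends only on $\phi$ and $D$. The set $\Hl$ is empty for
$\ell=5$, $7$, $13$, and the $L$-values vanish when $\chi_D(\ell)=1$ because of
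the sign in the functional equation. Thus both of the cases of
\eqref{eq:strong} recalled above are contained in \eqref{eq:intromain}. We
also prove a converse, again for every $\ell$: the congruence
\eqref{eq:strong} holds for all admissible $n$ belonging to $D$ \emph{if and
only if}
$$
L(\phi,1)\,L(\phi\otimes\chi_D,1)=0\qquad\text{for all $\phi\in\Hl$.}
$$

In Section \ref{sec:six} we treat the six primes in \eqref{eq:pairs}. For these
$\Hl$ consists of the newform of a single elliptic curve $E$, and we get an
exact criterion for each admissible $n$ in terms of the twist $E^D$. For
example, if $D=1-24n$ is squarefree and is a nonresidue mod $\ell$, then
$$
a(n)\equiv0\pmod\ell\quad\Longleftrightarrow\quad\Sel_\ell(E^D/\Q)\ne0.
$$
In Section \ref{sec:explicit} we deduce explicit congruences. Each prime $Q$ in
\eqref{eq:pairs} turns out to be supersingular for $E$, and for this reason
Garvan's six congruences extend to all powers of $\ell$. Rational points on the
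twists give congruences of another kind, such as
$$
\spt\Bigl(8y^3-\frac{y^2+15y+2}{6}\Bigr)\equiv0\pmod{11}
\qquad(y=33k+8,\ k\ge0).
$$
In Section \ref{sec:rank} we determine all $n\equiv116\pmod{121}$ for which
$11\mid N(r,11,n)$.

We start from the formula of Ahlgren and Andersen \cite{AA} for $a(n)$ as a
trace of singular moduli on $X_0(6)$. Its supersingular reduction was studied
by Singh \cite{Si}. The quotient of class polynomials that we use, and the
idea of examining its logarithmic derivative mod $\ell$, appear in Rolen's
paper \cite{R1}. That such logarithmic derivatives behave $\ell$-adically like
modular forms of weight $2$ goes back to Bruinier and Ono \cite{BO}; see also
Guerzhoy \cite{Gu}. The $L$-values enter through the formula of Gross
\cite{Gr}, in the generality given by Cai, Shu and Tian \cite{CST}. What we add
is that the values $a(n)$ determine Gross's supersingular divisor $\ell$-adically,
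with no loss of precision, and the congruences that follow from this.

\section{Modular Functions and Hecke Operators}\label{sec:modforms}

The function
$$
t=\frac{\eta(\tau)^5\eta(3\tau)}{\eta(2\tau)\eta(6\tau)^5}\in q^{-1}+\Z[[q]]
$$
identifies $X_0(6)$ with the projective line over $\Z[1/6]$; see for instance
\cite{R1}. Let $Y_0(6)$ be the complement of the cusps. For a divisor
$Z=\sum Z(z)[z]$ of degree zero on $Y_0(6)(\C)$ we define $u_Z$ and $b_Z(k)$ by
$$
u_Z=\prod_z\bigl(t-t(z)\bigr)^{Z(z)}\in1+q\,\C[[q]],\qquad
-q\frac{d}{dq}\log u_Z=\sum_{k\ge1}b_Z(k)q^k.
$$
Note that $b_Z(1)=\sum Z(z)t(z)$.

For $(k,6)=1$ let $T_k$ be the usual Hecke correspondence. For $p=2$, $3$ let
$W_p$ be the Atkin--Lehner involution, let $\pi_p:X_0(6)\to X_0(6/p)$ be the
natural map, and put
$$
T_p=(\pi_p^*\pi_{p*}-1)W_p.
$$

\begin{prop}\label{propo:hecke}
For every prime $p$,
\begin{equation}\label{eq:hecke}
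b_{T_pZ}(k)=
\begin{cases}
b_Z(pk)&\text{if $p=2$ or $3$,}\\
b_Z(pk)+p\,b_Z(k/p)&\text{if $p\ge5$,}
\end{cases}
\end{equation}
where $b_Z(k/p)=0$ if $p\nmid k$. In particular $b_{T_kZ}(1)=b_Z(k)$ for
$(k,6)=1$.
\end{prop}

\begin{proof}
Let $v(\tau)=\prod_{j=0}^{p-1}u_Z((\tau+j)/p)$. If $p\ge5$, then
$v(\tau)u_Z(p\tau)$ is a function on $X_0(6)$ with divisor $T_pZ$. If $p=2$ or
$3$, then $v\cdot(u_Z\circ W_p)$ is the norm of $u_Z\circ W_p$ from level $6$ to
level $6/p$, so $v$ has divisor $T_pZ$. In both cases the function with divisor
$T_pZ$ has constant term $1$, and so equals $u_{T_pZ}$. Taking logarithmic
derivatives gives \eqref{eq:hecke}. The last statement follows from the usual
recursion for the $T_k$.
\end{proof}

\subsection*{Reduction mod $\ell$}
Let $X$ be the group of Frobenius-invariant divisors of degree zero on
$Y_0(6)(\overline\F_\ell)$. By a \emph{lift} of $x\in X$ we mean a $\Q$-rational
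divisor $Z$ whose points reduce to $Y_0(6)(\overline\F_\ell)$ and whose
reduction is $x$. Lifts exist, because monic polynomials in $t$ lift from
$\F_\ell$ to $\Z$. For any lift, $u_Z\in1+q\Z_\ell[[q]]$. Congruences mod
$\ell k$ are taken in $\Z_\ell$.

\begin{prop}\label{propo:limit}
Let $Z$ be a lift of $x\in X$. The limit
$$
\beta_x(k)=\lim_{i\to\infty}b_Z(\ell^ik)\in\Z_\ell
$$
exists, is independent of the lift, and is additive in $x$. It has the
following properties.
\begin{enumerate}
\item[(i)] $b_Z(k)\equiv\beta_x(k)\pmod{\ell k}$ and
$\beta_x(\ell k)=\beta_x(k)$.
\item[(ii)] For $p\ne\ell$, \eqref{eq:hecke} holds with $\beta$, $x$ in place of
$b$, $Z$.
\item[(iii)] Extend $\beta$ linearly. Then for all $x\in X\otimes\Qlb$,
$$
\min_k\ord\beta_x(k)=\min_s\ord x(s).
$$
\end{enumerate}
\end{prop}

\begin{proof}
We may write $u_Z=\prod_{d\ge1}(1-q^d)^{g(d)}$ with $g(d)\in\Z_\ell$, and then
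$b_Z(k)=\sum_{d\mid k}d\,g(d)$. A divisor of $\ell k$ which does not divide $k$
lies in $\ell k\Z_\ell$. This gives the classical congruence
$b_Z(\ell k)\equiv b_Z(k)\pmod{\ell k}$. Hence the limit exists and (i) holds.

If $Z'$ is a second lift, then $u_Z/u_{Z'}\in1+\ell q\Z_\ell[[q]]$, and the
logarithm of this quotient lies in $\ell q\Z_\ell[[q]]$. Therefore
$b_Z(k)\equiv b_{Z'}(k)\pmod{\ell k}$ for all $k$, and the two limits agree.
Additivity is now clear. For $p\ne\ell$ the correspondence $T_p$ commutes with
reduction mod $\ell$, so $T_pZ$ is a lift of $T_px$. This gives (ii).

By (i), for $x\in X$ we have in $\overline\F_\ell((q))$
$$
\sum_{k\ge1}\beta_x(k)q^k=-q\frac{dt}{dq}\sum_s\frac{x(s)}{t-t(s)}.
$$
The $t(s)$ are distinct and $dt/dq\ne0$, so the right side vanishes only when
$\ell$ divides every $x(s)$. Thus $\beta$ is injective on $X\otimes\F_\ell$, and
hence on $X\otimes\overline\F_\ell$. Now let $0\ne x\in X\otimes\Qlb$, scaled so
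that $\min\ord x(s)=0$. Since $X$ is saturated in the group of all divisors,
$x$ lies in $X\otimes\overline\Z_\ell$ and has nonzero reduction. So all the
$\beta_x(k)$ are integral and one of them is a unit. This proves (iii).
\end{proof}

\subsection*{Heegner divisors}
Let $\Delta=1-24n$ and $r\in(\Z/12\Z)^\times$. Consider the positive definite
forms $[A,B,C]$ of discriminant $\Delta$, primitive or not, with $6\mid A$ and
$B\equiv r\pmod{12}$. Their roots, taken modulo $\Gamma_0(6)$, form a divisor
$y_{\Delta,r}$ on $Y_0(6)$. We put
$$
Z_\Delta=y_{\Delta,1}-y_{\Delta,5}-y_{\Delta,7}+y_{\Delta,11}
=\sum_r\leg{12}{r}y_{\Delta,r}.
$$
We use the following standard facts; see \cite{GKZ}. The divisor
$y_{\Delta,r}$ is rational over $\Q(\sqrt\Delta)$, with conjugate
$y_{\Delta,-r}$. The involutions $W_2$ and $W_3$ multiply $r$ by $7$ and $5$.
For fundamental $D$, the divisor $\pi_{p*}y_{D,r}$ is the corresponding Heegner
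divisor of level $6/p$, which depends only on $r$ mod $12/p$, and
\begin{equation}\label{eq:Ty}
T_m\,y_{D,r}=\sum_{d\mid m}\chi_D(m/d)\,y_{Dd^2,rd}\qquad((m,6)=1).
\end{equation}
Consequently $Z_D$ is rational over $\Q$, has degree zero, and satisfies
\begin{equation}\label{eq:new}
W_pZ_D=-Z_D,\qquad\pi_{p*}Z_D=0\qquad(p=2,3).
\end{equation}
CM elliptic curves have potentially good reduction. So $Z_D$ is a lift of its
reduction, which we call $x_D\in X$. We write $\beta_D$ for $\beta_{x_D}$, and
define
$$
\gamma_D(m)=\sum_{d\mid m}\mu(d)\chi_D(d)\,\beta_D(m/d).
$$
By Proposition \ref{propo:limit}(i),
\begin{equation}\label{eq:gammaell}
\gamma_D(\ell^im)=(1-\chi_D(\ell))\,\gamma_D(m)\qquad(i\ge1,\ \ell\nmid m).
\end{equation}

\begin{prop}\label{propo:agamma}
If $n$ is admissible and $1-24n=Dm^2$, then
$$
a(n)\equiv\leg{12}{m}\gamma_D(m)\pmod{\ell^{w(n)}}.
$$
\end{prop}

\begin{proof}
Ahlgren and Andersen \cite[Theorem 2 and its proof]{AA} showed that, for every
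$n\ge1$, $a(n)$ is the sum over $y_{1-24n,1}$ of the values of
$$
f=\frac{E_4(\tau)-4E_4(2\tau)-9E_4(3\tau)+36E_4(6\tau)}
{24\,(\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau))^2}=q^{-1}+O(1),
$$
and that $f\circ W_d=\mu(d)f$ for $d\mid6$. The function
$f-\sum_{d\mid6}\mu(d)\,t\circ W_d$ has no pole at $\infty$, so by symmetry it
has no pole at all. It changes sign under $W_2$, and is therefore zero. Hence
$a(n)=b_{Z_{1-24n}}(1)$. By Proposition \ref{propo:hecke} and \eqref{eq:Ty},
$$
b_{Z_D}(m)=\sum_{d\mid m}\chi_D(m/d)\leg{12}{d}\,
a\Bigl(\frac{1-Dd^2}{24}\Bigr).
$$
M\"obius inversion gives
$$
\leg{12}{m}a(n)=\sum_{d\mid m}\mu(d)\chi_D(d)\,b_{Z_D}(m/d).
$$
We replace each $b_{Z_D}(m/d)$ by $\beta_D(m/d)$, with an error divisible by
$\ell m/d$. Only squarefree $d$ prime to $D$ contribute. Let $i=\ord m$. If
$i=0$ or $\ell\mid D$, then these $d$ are prime to $\ell$, the errors are
divisible by $\ell^{i+1}$, and $w(n)=i+1$. Otherwise the errors are divisible by
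$\ell^i$, and $w(n)=i$.
\end{proof}

\subsection*{Supersingular points}
Let $S$ be the set of supersingular points of $Y_0(6)(\overline\F_\ell)$. An
automorphism of order $4$ of an elliptic curve preserves no subgroup of order
$3$, and one of order $3$ preserves no subgroup of order $2$. So each point of
$S$ has automorphism group $\{\pm1\}$. The mass formula gives $|S|=\ell-1$, and
the usual height pairing on $\C[S]$ is the one for which $S$ is an orthonormal
basis.

We recall the Eichler correspondence in the form given in \cite[\S3]{Ri}. The
degree zero subspace $\C[S]^0$ is isomorphic, as a Hecke module, to the
$\ell$-new part of $S_2(\Gamma_0(6\ell))$. Each newform $\phi$ of level $6\ell$
has a one-dimensional eigenspace $V_\phi$. The sum of the $V_\phi$ is the common
kernel of $\pi_{p*}$ and $\pi_{p*}W_p$ for $p=2$, $3$. On $V_\phi$ the involution
$W_p$ acts as $-c_\phi(p)$, and Frobenius acts as $c_\phi(\ell)$.

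For each $\phi\in\Hl$ we fix a vector $e_\phi\in V_\phi$ of length one with real
algebraic entries. By the facts just recalled, $e_\phi\in X\otimes\overline\Q$,
and
\begin{equation}\label{eq:eigen}
T_p\,e_\phi=c_\phi(p)\,e_\phi\qquad\text{for all $p\ne\ell$, including $p=2$, $3$.}
\end{equation}

\begin{prop}\label{propo:gross}
If $\chi_D(\ell)\ne1$, then
$$
x_D=4\sum_{\phi\in\Hl}\rho_\phi(D)\,e_\phi,\qquad\text{where }
\rho_\phi(D)^2=\cL(\phi,D).
$$
\end{prop}

\begin{proof}
By Deuring's theorem $x_D$ is supported on $S$. It is Frobenius-invariant and
inherits the relations \eqref{eq:new}. So it lies in the span of the $e_\phi$
with $\phi\in\Hl$. Let $P\in\Z[S]$ be the reduction of $y_{D,1}$. Since
$x_D=(1-W_2)(1-W_3)P$, the formula for $x_D$ holds with
$\rho_\phi(D)=\langle P,e_\phi\rangle$.

Let $K=\Q(\sqrt D)$ and let $(A,C)$ be a point of $y_{D,1}$, with reduction
$(\bar A,\bar C)$. The ring $R=\End(\bar A,\bar C)$ is an Eichler order of level
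$6$ in the quaternion algebra ramified at $\ell$ and $\infty$, and it contains
the maximal order $\mathcal O_K$. The map $I\mapsto\bar A/\bar A[I]$, with the
induced level structure, identifies the left ideal classes of $R$ with $S$;
here we choose representatives of norm prime to $6\ell$. The points of
$y_{D,1}$ are the quotients $A/A[\mathfrak a]$ with the induced level
structure, as $\mathfrak a$ runs over the ideal classes of $\mathcal O_K$.
Hence $P=\sum_{\mathfrak a}[R\mathfrak a]$.

This is the vector attached to the trivial character in
\cite[Theorem 1.2]{CST}. The hypotheses of that theorem hold: the level is
squarefree, $2$ and $3$ split in $K$, and $\ell$ is either inert, or ramified
with $c_\phi(\ell)=1$. As $\mathcal O_K^\times=\{\pm1\}$, the theorem states
that
$$
L(\phi,1)L(\phi\otimes\chi_D,1)
=\frac{8\pi^2(\phi,\phi)}{\epsilon_D\sqrt{|D|}}\,\langle P,e_\phi\rangle^2 .
$$
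This is the required value of $\rho_\phi(D)^2$.
\end{proof}

If $\chi_D(\ell)=1$, then the functional equation of
$L(\phi,s)L(\phi\otimes\chi_D,s)$ has sign $\chi_D(-6\ell)=-1$. In that case
$\cL(\phi,D)=0$, and we put $\rho_\phi(D)=0$.

\section{Congruences for $\spt(n)$ mod powers of any prime $\ell\ge5$}
\label{sec:main}

Our main result extends \eqref{eq:garvan} to all primes $\ell\ge5$.

\begin{theorem}\label{thm:main}
Let $\ell\ge5$ be prime, and let $\rho_\phi(D)$ be the square roots of
$\cL(\phi,D)$ defined above. There are nonzero constants
$\kappa_\phi\in\Qlb$, for $\phi\in\Hl$, such that
$$
12\spt(n)+(24n-1)p(n)\equiv
\leg{12}{m}\sum_{\phi\in\Hl}\kappa_\phi\,\rho_\phi(D)\,h_\phi(D,m)
\pmod{\ell^{w(n)}}
$$
for every admissible $n$, where $1-24n=Dm^2$. The sum lies in $\Z_\ell$.
\end{theorem}

\begin{proof}
Put $\kappa_\phi=4\beta_{e_\phi}(1)$. By \eqref{eq:eigen} and parts (i) and (ii)
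of Proposition \ref{propo:limit}, the sequence $\beta_{e_\phi}(k)$ satisfies the
same Hecke recursion as $c_\phi(k)$ at every prime, including $\ell$. Hence
$$
4\beta_{e_\phi}(k)=\kappa_\phi\,c_\phi(k)\qquad(k\ge1).
$$
The $c_\phi(k)$ are algebraic integers and $c_\phi(1)=1$, so part (iii) gives
\begin{equation}\label{eq:ordkappa}
\ord\kappa_\phi=\min_s\ord e_\phi(s).
\end{equation}
In particular $\kappa_\phi\ne0$. By Proposition \ref{propo:agamma} it remains to
show that the sum in the theorem equals $\gamma_D(m)$. There are two cases.

\subsection*{$\chi_D(\ell)\ne1$}
Proposition \ref{propo:gross} gives
\begin{equation}\label{eq:betaD}
\beta_D(k)=\sum_{\phi\in\Hl}\kappa_\phi\,\rho_\phi(D)\,c_\phi(k),
\end{equation}
and the claim follows from \eqref{eq:hdef}.

\subsection*{$\chi_D(\ell)=1$}
Here $\ell\mid m$, because $n$ is admissible. So $\gamma_D(m)=0$ by
\eqref{eq:gammaell}. Each $\rho_\phi(D)$ is also zero.
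\end{proof}

There is just one newform of weight $2$ at each of the levels $30$, $42$ and
$78$, and it has $c_\phi(2)=-1$, $c_\phi(3)=-1$ and $c_\phi(2)=-1$ respectively
\cite{Cr,LMFDB}. So for $\ell=5$, $7$, $13$ the sum is empty, and we recover
Garvan's congruences.

We turn to the converse. Suppose that $\chi_D(\ell)\ne1$, so that every $n$
belonging to $D$ is admissible. We define $\dep(D)$ to be the supremum of the
integers $j\ge0$ such that
\begin{equation}\label{eq:depth}
a(n)\equiv0\pmod{\ell^{\min(j,w(n))}}\qquad\text{for all $n$ belonging to $D$.}
\end{equation}
Thus $\dep(D)\ge1$ means that \eqref{eq:garvan} holds for all these $n$, and
$\dep(D)=\infty$ means that \eqref{eq:strong} does. We also put
$$
\nu(D)=\tfrac12\min_{\phi\in\Hl}\ord\cL(\phi,D),
$$
where the empty minimum is $\infty$. Let $\delta_\ell\ge0$ be the least number
such that every entry of every $e_\phi$ has valuation at least $-\delta_\ell$.
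It depends only on $\ell$.

\begin{theorem}\label{thm:converse}
Let $\ell\ge5$ be prime.
\begin{enumerate}
\item[(i)] The congruence \eqref{eq:strong} holds for all admissible $n$
belonging to $D$ if and only if $L(\phi,1)L(\phi\otimes\chi_D,1)=0$ for all
$\phi\in\Hl$.
\item[(ii)] More precisely, if $\chi_D(\ell)\ne1$ then
$$
\nu(D)-\delta_\ell\le\dep(D)\le\nu(D)+\delta_\ell.
$$
\item[(iii)] Suppose that no $\phi\in\Hl$ has Hecke eigenvalues congruent, at all
$p\nmid6\ell$ and modulo a prime above $\ell$, to those of a different weight
$2$ newform of level dividing $6\ell$. Then $\delta_\ell=0$, so that
$\dep(D)=\nu(D)$ whenever $\chi_D(\ell)\ne1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (ii). Let $M=\min_s\ord x_D(s)$. By Proposition
\ref{propo:limit}(iii) we also have $M=\min_k\ord\beta_D(k)$. We claim that
$\dep(D)=M$.

If $j\le M$, then \eqref{eq:depth} follows from Proposition
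\ref{propo:agamma}. Conversely, assume \eqref{eq:depth} for some $j\ge1$. Let
$(m,6\ell)=1$, and define $n$ by $1-24n=D(\ell^jm)^2$. Then $w(n)\ge j$, so
Proposition \ref{propo:agamma} and \eqref{eq:gammaell} give
$$
(1-\chi_D(\ell))\,\gamma_D(m)\equiv0\pmod{\ell^j}.
$$
The first factor is $1$ or $2$. Therefore $\ell^j$ divides all these
$\gamma_D(m)$, and so also
$$
\beta_D(m)=\sum_{d\mid m}\chi_D(d)\,\gamma_D(m/d)\qquad((m,6\ell)=1).
$$
By \eqref{eq:betaD} we have $\beta_D(pk)=\beta_D(k)$ for $p=2$, $3$, $\ell$. Hence
$\ell^j$ divides every $\beta_D(k)$, and $j\le M$. The claim follows.

The expansion of $x_D$ in Proposition \ref{propo:gross} shows that
$M\ge\nu(D)-\delta_\ell$. The identity $4\rho_\phi(D)=\sum_sx_D(s)e_\phi(s)$
shows that $\nu(D)\ge M-\delta_\ell$. This proves (ii).

If $\chi_D(\ell)\ne1$, then (i) is the case of (ii) in which the quantities are
infinite. If $\chi_D(\ell)=1$, then the $L$-values vanish and the congruences
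hold by Theorem \ref{thm:main}.

For (iii), fix $\phi\in\Hl$. For each other newform $\psi$ of level dividing
$6\ell$, choose a prime $p=p(\psi)\nmid6\ell$ for which $c_\phi(p)-c_\psi(p)$ is
an $\ell$-adic unit. Let $J$ be the matrix with all entries $1$. The orthogonal
projection of $\C[S]$ onto $V_\phi$ is
$$
\Bigl(1-\frac{J}{\ell-1}\Bigr)\prod_{\psi}
\frac{T_p-c_\psi(p)}{c_\phi(p)-c_\psi(p)}.
$$
This matrix is $\ell$-integral, and its diagonal entries are the numbers
$e_\phi(s)^2$. Hence $\delta_\ell=0$.
\end{proof}

\section{Congruences for $\spt(n)$ mod $11$, $17$, $19$, $29$, $31$ and $37$}
\label{sec:six}

We take the following data from the tables \cite{Cr,LMFDB}. For each of these
six primes $\Hl$ has exactly one element $\phi$. Its optimal elliptic curve is
$$
E=E_\ell:\quad y^2+xy=x^3+a_4x+a_6,
$$
with coefficients, discriminant and modular degree as shown.
$$
\begin{array}{c|c|r|r|c|c}
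\ell&\text{curve}&a_4&a_6&\text{discriminant}&\deg\\ \hline
11&66\mathrm{c}1&-45&81&2^{10}\cdot3^5\cdot11&20\\
17&102\mathrm{b}1&-34&68&2^8\cdot3^4\cdot17&16\\
19&114\mathrm{a}1&-8&0&2^6\cdot3^3\cdot19&12\\
29&174\mathrm{b}1&-1&137&-2^7\cdot3^7\cdot29&28\\
31&186\mathrm{b}1&15&9&-2^5\cdot3^5\cdot31&20\\
37&222\mathrm{a}1&2&-4&-2^3\cdot3^3\cdot37&12
\end{array}
$$
In each case the Manin constant is $1$ and $L(E,1)/\Omega(E)$ is $\frac12$ or
$1$, where $\Omega$ denotes the real N\'eron period. Let $E^D$ be the quadratic
twist of $E$ by $D$, and put
$$
L^*(D)=\frac{L(E^D,1)}{\Omega(E^D)}\in\Q,\qquad h(D,m)=h_\phi(D,m)\in\Z.
$$

\begin{theorem}\label{thm:six}
Let $\ell\in\{11,17,19,29,31,37\}$. Let $n$ be admissible, with $1-24n=Dm^2$,
and let $1\le j\le w(n)$. Then
$$
a(n)\equiv0\pmod{\ell^j}\quad\Longleftrightarrow\quad
\ord\bigl(L^*(D)\,h(D,m)^2\bigr)\ge2j.
$$
In particular \eqref{eq:garvan} holds if and only if $\ell$ divides $h(D,m)$ or
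the numerator of $L^*(D)$. If $\ell\mid24n-1$, then $a(n)$ may be replaced by
$\spt(n)$.
\end{theorem}

\begin{proof}
The lattice $\Z[S]^0$, with its pairing, is the character group of the toric
part of $J_0(6\ell)$ mod $\ell$, with the monodromy pairing \cite[\S\S2--3]{Ri}.
Pull back a generator of the character group of $E$ mod $\ell$ along
$J_0(6\ell)\to E$. We obtain a vector in $V_\phi\cap\Z[S]$ whose squared length
is the modular degree times the valuation of the discriminant of $E$. By the
table this product is prime to $\ell$. So $e_\phi$ is $\ell$-integral. As it has
length one, some entry is a unit, and $\kappa_\phi$ is a unit by
\eqref{eq:ordkappa}.

Let $\vol(E)$ be the covolume of the N\'eron lattice $\Lambda$ of $E$. Then
$4\pi^2(\phi,\phi)=\deg\cdot\vol(E)$. Since $E$ is semistable and
$D\equiv1\pmod4$ is squarefree, the N\'eron lattice of $E^D$ is
$\Lambda/\sqrt D$. So $\sqrt{|D|}\,\Omega(E)\Omega(E^D)$ equals $\vol(E)$ up to a
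power of $2$. It follows from \eqref{eq:Ldef} that $\cL(\phi,D)$ equals
$L^*(D)/\deg$ up to a power of $2$, and hence
$$
\ord L^*(D)=2\ord\bigl(\kappa_\phi\,\rho_\phi(D)\bigr).
$$
Theorem \ref{thm:main} now gives the equivalence. The second statement follows
because $\kappa_\phi\rho_\phi(D)$ is zero or $\beta_D(1)$, and so lies in
$\Z_\ell$. The last one holds because $w(n)\le\ord(24n-1)$ when $\ell\mid24n-1$.
\end{proof}

\begin{cor}\label{cor:selmer}
Let $\ell$ and $n$ be as in Theorem \ref{thm:six}, and suppose that $\ell\nmid D$.
Then $a(n)\equiv0\pmod\ell$ if and only if $\Sel_\ell(E^D/\Q)\ne0$ or
$\ell\mid h(D,m)$.
\end{cor}

\begin{proof}
We use a theorem of Skinner \cite[Theorem C]{Sk}. Let $E'/\Q$ have good
ordinary or multiplicative reduction at $\ell$. Suppose that $E'[\ell]$ is
irreducible, and ramified at some other prime of multiplicative reduction. If
$L(E',1)=0$, then $\Sel_{\ell^\infty}(E'/\Q)$ is infinite. Otherwise
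$L(E',1)/\Omega(E')$ has the same valuation as the product of
$\#\Sel_{\ell^\infty}(E'/\Q)$ and the Tamagawa numbers.

The curve $E'=E^D$ has multiplicative reduction at $\ell$ and at $2$. Its
$\ell$-torsion is irreducible by \cite{Ma}, since $E$ is semistable and
$\ell\ge11$. It is ramified at $2$, since the exponent of $2$ in the
discriminant is at most $10$. All Tamagawa numbers of $E^D$ are at most $10$.
Hence $\ord L^*(D)>0$ exactly when $\Sel_{\ell^\infty}(E^D/\Q)\ne0$. There is no
rational $\ell$-torsion, so this is equivalent to $\Sel_\ell(E^D/\Q)\ne0$.
\end{proof}

When $\ell\mid D$ the twist has additive reduction at $\ell$, and Skinner's
theorem does not apply. The recent preprint \cite{OAI} asserts that an
elliptic curve over $\Q$ with finite $\ell^\infty$-Selmer group has analytic
rank zero and satisfies the Birch and Swinnerton-Dyer formula, whatever its
reduction. Granting that result, and using \cite{Ko} when $L(E^D,1)\ne0$, the
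same proof gives Corollary \ref{cor:selmer} for $\ell\mid D$ too. Nothing else
in this paper depends on \cite{OAI}.

\section{Explicit Congruences for $\spt(n)$}\label{sec:explicit}

We keep the notation of Section \ref{sec:six}, and put
$$
F_\ell(x)=4x^3+x^2+4a_4x+4a_6.
$$

\begin{theorem}\label{thm:explicit}
Let $(\ell,Q)$ be one of the pairs \eqref{eq:pairs}, and let $n$ be admissible.
Then $a(n)\equiv0\pmod{\ell^{w(n)}}$ in each of the following cases.
\begin{enumerate}
\item[(i)] $Q^3$ exactly divides $24n-1$.
\item[(ii)] The equation $(1-24n)z^2=F_\ell(x)$ has a rational solution with
$z\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i), $Q$ divides $D$ and exactly divides $m$. The function $h(D,\cdot)$
is multiplicative, so $h(D,m)$ is a multiple of $c_\phi(Q)-\chi_D(Q)=c_\phi(Q)$.
A direct count gives
$$
c_\phi(Q)=-\sum_{x\bmod Q}\leg{F_\ell(x)}{Q}=0
$$
for all six pairs. Now apply Theorem \ref{thm:main}.

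In case (ii), $E^D$ has a rational point which is not killed by $2$. We show
that it has infinite order. At a prime $p\mid D$ the curve $E^D$ has Kodaira
type $\mathrm I_0^*$ if $p\ne\ell$, and $\mathrm I_1^*$ if $p=\ell$. Its rational
torsion of order prime to $p$ embeds in the component group, which is
$(\Z/2\Z)^2$ or $\Z/4\Z$ respectively. Since $|D|\equiv23\pmod{24}$, we know
that $|D|$ divides neither $\ell$ nor $35$. A prime factor $p\ne\ell$ of $D$
shows that the $2$-primary torsion is killed by $2$. A prime factor $p\ge11$,
together with Mazur's theorem that there is no rational point of order $p$
\cite{Ma}, shows that there is no odd torsion. So $E^D(\Q)$ is infinite. By
Kolyvagin's theorem \cite{Ko} we have $L(E^D,1)=0$, and Theorem \ref{thm:main}
applies again.
\end{proof}

On each of the six progressions in \cite[Theorem 6.2]{G1}, $24n-1$ is divisible
by $\ell$ and exactly divisible by $Q^3$. So (i) contains those congruences, and
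extends them to the nonresidue classes and to all powers of $\ell$. For instance,
$$
\spt\Bigl(\frac{11^{2j-1}\cdot19^3\,k+1}{24}\Bigr)\equiv0\pmod{11^j}
\qquad(j\ge1,\ 19\nmid k)
$$
whenever the argument is a positive integer.

Case (ii) does not require $24n-1$ to have a square factor. For example
$F_{11}(-12)=-119\cdot6^2$, and $a(5)=1001=11\cdot91$. Similarly
$F_{19}(-50)=-551\cdot30^2$, and $\spt(23)=5092=19\cdot268$. To obtain infinite
families we define $n_\ell(y)$, $\xi_\ell$ and $y_\ell$ as follows.
$$
\begin{array}{c|l|r|r}
\ell&\qquad\quad n_\ell(y)&\xi_\ell&y_\ell\\ \hline
11&8y^3-(y^2+15y+2)/6&0&8\\
17&8y^3-(25y^2+7y)/6&2&3\\
19&8y^3+(23y^2+y)/6&-2&4\\
29&8y^3+(47y^2+15y-2)/6&-4&11\\
31&8y^3-(y^2-5y)/6&0&6\\
37&8y^3-(25y^2-5y)/6&2&41
\end{array}
$$

\begin{cor}\label{cor:cubic}
For each of these six primes and all $k\ge0$,
$$
\spt\bigl(n_\ell(3\ell k+y_\ell)\bigr)\equiv0\pmod\ell.
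$$
\end{cor}

\begin{proof}
Expanding both sides shows that
\begin{equation}\label{eq:cubic}
F_\ell(\xi_\ell-12y)=36\bigl(1-24\,n_\ell(y)\bigr).
\end{equation}
The values $n_\ell(y_\ell)$ are $4065$, $175$, $574$, $11623$, $1727$ and $544398$,
and each satisfies $24n\equiv1\pmod\ell$. The quadratic numerators in the table
are always even. So for every positive $y\equiv y_\ell\pmod{3\ell}$, the number
$n=n_\ell(y)$ is a positive integer with $\ell\mid24n-1$. The result follows
from Theorem \ref{thm:explicit}(ii).
\end{proof}

\section{Explicit Congruences for the rank mod $11$}\label{sec:rank}

The two progressions for the rank in \cite[Corollary 5.3]{G1} have moduli
$5^4\cdot11\cdot19^4$ and $11^2\cdot19^4$. The second lies inside the class
$116$ mod $121$, and on that class we can decide every case. In this section
$\ell=11$ and $E=E_{11}$.

\begin{theorem}\label{thm:rank}
Let $n\equiv116\pmod{121}$, with $1-24n=Dm^2$, and let $0\le r\le10$. Then
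$N(r,11,n)\equiv0\pmod{11}$ if and only if $11$ divides $h(D,m)$ or the
numerator of $L^*(D)$. In particular, for all $r$ and all $k\ge0$,
\begin{align}
N\bigl(r,11,n_{11}(363k+20)\bigr)&\equiv0\pmod{11},\label{eq:rankcubic}\\
N(r,11,11^3k+B)&\equiv0\pmod{11},\label{eq:ranklinear}
\end{align}
where $B\in\{479,842,1084,1205,1326\}$.
\end{theorem}

\begin{proof}
We need three results from \cite{G1}. Let $G=\prod_{i\ge1}(1-q^i)^{13}$. By
Theorem 6.1 and Corollary 5.2 there, we have mod $11$
$$
\sum_{k\ge0}\spt(11k+6)q^k\equiv4G,\qquad
\sum_{k\ge0}N(r,11,11k+6)q^k\equiv G\cdot(\alpha_r+H_r).
$$
Here $\alpha_0,\dots,\alpha_5$ are $6$, $9$, $4$, $8$, $2$, $7$, we have
$\alpha_{11-r}=\alpha_r$, and $H_r$ is an integer combination of the Eisenstein
series $E_4$, $E_6$ and $E_4^2$. The proof of Corollary 5.3 there shows that the
coefficient of $q^k$ in $GE_4$, $GE_6$ and $GE_4^2$ is divisible by $11$ when
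$11\mid24k+13$. For $n=11k+6$ this condition says that $n\equiv116\pmod{121}$.
So for these $n$,
\begin{equation}\label{eq:rankspt}
N(r,11,n)\equiv3\alpha_r\,\spt(n)\pmod{11}.
\end{equation}
No $\alpha_r$ is divisible by $11$, and the criterion follows from Theorem
\ref{thm:six}.

We have $24\,n_{11}(y)-1=(6y+1)(32y^2-6y-9)$. For $y=363k+20$ the number
$n_{11}(y)$ is an integer and $121\mid6y+1$. So \eqref{eq:rankcubic} follows
from \eqref{eq:cubic}, Theorem \ref{thm:explicit}(ii) and \eqref{eq:rankspt}.
For $n=11^3k+B$, the integer $(1-24n)/121$ is congruent mod $11$ to $4$, $9$,
$5$, $3$, $1$ respectively. Hence $\chi_D(11)=1$ and $L^*(D)=0$, which gives
\eqref{eq:ranklinear}.
\end{proof}

We note that \eqref{eq:ranklinear} also follows by combining
\eqref{eq:rankspt} with Ono's congruence \cite{On}.

\section{Concluding remarks}\label{sec:conclude}

Theorem \ref{thm:main} applies to each admissible $n$ and each prime
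$\ell\ge5$. However, when $\Hl$ has more than one element the terms of the sum
can cancel mod $\ell$. This is why Theorem \ref{thm:converse} concerns all the
$n$ belonging to $D$ together. The first such prime is $23$, where $\Hl$ has two
elements. It is also the one prime in \cite[Theorem 6.1]{G1} for which the
modular form obtained was nonzero but not a Hecke eigenform.

If the constants $\kappa_\phi$ were linearly independent over $\overline\Q$, then
Theorem \ref{thm:converse}(i) would remain true with only the arguments
$n=(1-D\ell^{2i})/24$, $i\ge1$. We have not proved this independence for any
$\ell$ with $|\Hl|\ge2$. Nor have we determined the primes, if there are any,
for which $\delta_\ell>0$.

\end{document}
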